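\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\real}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Lie}{{\mathcal G}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Ho}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_{\varepsilon}}
\newcommand{\he}{\nabla_{\!\Ho}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\su}{su}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[A short proof of $C^{1,\alpha}$-subelliptic regularity]{A short proof of $C^{1,\alpha}$-subelliptic regularity on $\SU(3)$ and compact, semi-simple Lie groups}
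\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ho$ be the orthogonal complement of a Cartan subalgebra in the Lie algebra of $\SU(3)$, or of any compact, connected, semi-simple Lie group. Domokos and Manfredi showed that solutions of equations of $p$-Laplacian type along $\Ho$ have a horizontal gradient that is locally bounded for $p>1$ and H\"older continuous for $p\ge2$. We give a short proof of both results, based on right-invariant derivatives. The proof also shows that the vertical derivatives are locally bounded for every $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_m$ be smooth vector fields on a domain $\Omega$, and write $\he u=(X_1u,\dots,X_mu)$ for the horizontal gradient. The space $W^{1,p}_{\Ho}(\Omega)$ consists of the functions $u\in L^p(\Omega)$ with $\he u\in L^p(\Omega)$. For $p>1$, local minimizers of $\int|\he u|^p\,dx$ solve the subelliptic $p$-Laplace equation
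\begin{equation}\label{plap}
\sum_{i=1}^m X_i^*\left(|\he u|^{p-2}X_iu\right)=0 .
\end{equation}
If $p=2$ and the vector fields are bracket generating, solutions are smooth by H\"ormander's theorem \cite{H67}. For $p\ne2$ the natural goal is the H\"older continuity of $\he u$.

In the Heisenberg group, quasilinear equations with quadratic growth were treated by Capogna \cite{C97}, and restricted ranges of $p$ in \cite{MM07,MZZ09}. Zhong \cite{Z17} proved that $\he u$ is locally bounded for $p>1$ and H\"older continuous for $p\ge2$; see also \cite{R18}, and \cite{MZ21} for $p<2$. Contact manifolds were considered in \cite{CCDO19}.

Domokos and Manfredi \cite{DM18} obtained the analogue of Zhong's results on $\SU(3)$ and on all compact, connected, semi-simple Lie groups. Yu \cite{Y24} added the range $1<p<2$ on $\SU(3)$, and Citti and Mukherjee \cite{CM22} covered all H\"ormander vector fields of step two and all $p>1$. The proofs in \cite{DM18,CM22} follow the scheme of \cite{Z17}. The equation is differentiated along horizontal and vertical fields, and a chain of mixed Caccioppoli inequalities gives weighted $L^q$ bounds for the vertical derivatives. A further iteration then controls the commutator terms in a De Giorgi type inequality.

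In this paper we prove the theorems of \cite{DM18} without these two steps. Right-invariant derivatives of $u$ solve the linearized equation exactly, so they satisfy a Caccioppoli inequality with no commutator terms (Lemma \ref{lem:cacc}). Its weight involves only $\he u$, which prevents a direct Moser iteration. One further estimate, containing a small negative power of $|\he u|$, removes this obstacle (Lemma \ref{lem:gain}), and the iteration then bounds the \emph{full} gradient of $u$. On a ball of radius $\rho$, each $X_ku$ is therefore within $O(\rho)$ of an exact solution of a linear equation, and H\"older continuity follows from an oscillation lemma for that equation.

Several ingredients come from earlier work. We use the Riemannian approximation of \cite{CC16,CCDO19,CCZ21,DM18}. Right-invariant derivatives are a known tool for left-invariant problems; see \cite{G22,BFG23} and the references there. Identity \eqref{identity} is a pointwise form of the integrations by parts in \cite[Lemma 3.5]{Z17}. Negative powers of the gradient appear in Euclidean test functions, for instance in \cite{DS04}. Section \ref{sec:holder} uses the arguments of De Giorgi and Moser, with two alternatives as in \cite{Di83}. The new point is the interpolation that closes the iteration for the full gradient. We have not found the resulting bound on the vertical derivatives in the literature on the degenerate case. As in \cite{DM18}, H\"older continuity is proved only for $p\ge2$.

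We state the results for $\SU(3)$ first. The proofs need no change for the other groups, as Section \ref{sec:general} explains.

\section{Statements of the Main Results for $\SU(3)$}\label{sec:statements}

Let $\G=\SU(3)$, and give $\Lie=\su(3)$ the $\Ad$-invariant inner product $\langle X,Y\rangle=-\frac12\tr(XY)$. The diagonal matrices in $\Lie$ form a Cartan subalgebra $\T$. In terms of the matrix units $E_{jk}$, the space $\Ho=\T^\perp$ has the orthonormal basis
$$E_{jk}-E_{kj},\qquad i(E_{jk}+E_{kj}),\qquad 1\le j<k\le3 .$$
The bracket of these two matrices is $2i(E_{jj}-E_{kk})$, so
\begin{equation}\label{steptwo}
\Lie=\Ho+[\Ho,\Ho].
\end{equation}
This is the only information about commutators that we need.

Put $m=\dim\Ho$ and $N=\dim\Lie$. Let $X_1,\dots,X_N$ be an orthonormal basis of $\Lie$ whose first $m$ elements span $\Ho$. We regard them as left-invariant vector fields and write $\nabla u=(X_1u,\dots,X_Nu)$. Integrals are taken with respect to Haar measure, for which $X_i^*=-X_i$.

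Let $d$ be the Carnot--Carath\'eodory distance of $X_1,\dots,X_m$, which is left-invariant, and let $B_r$ denote its balls. There are $r_0\in(0,1]$, $\kappa>1$ and $C$, depending only on $\G$, such that for $r\le r_0$ we have $\overline{B_r}\neq\G$ and, for Lipschitz functions $\phi$,
\begin{gather}
|B_r|\le C|B_{r/2}|,\qquad \fint_{B_r}|\phi-\phi_{B_r}|^2\,dx\le Cr^2\fint_{B_r}|\he\phi|^2\,dx,\label{poincare}\\
\Big(\fint_{B_r}|\phi|^{2\kappa}\,dx\Big)^{1/\kappa}\le Cr^2\fint_{B_r}|\he\phi|^2\,dx\quad\text{if }\operatorname{supp}\phi\subset B_r .\label{sobolev}
\end{gather}
Here $\phi_{B_r}$ is the mean value. These are the doubling, Poincar\'e and Sobolev inequalities of \cite{NSW85}, \cite{J86} and \cite{CDG93}.

In a domain $\Omega\subset\G$ we study
\begin{equation}\label{pde}
\sum_{i=1}^mX_i\big(a_i(\he u)\big)=0 .
\end{equation}
The map $a\colon\real^m\to\real^m$ is continuous, and locally Lipschitz away from the origin. For some $p>1$, $0\le\delta\le1$ and $0<l<L$, it and its Jacobian matrix $a'$ satisfy
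\begin{equation}\label{structure}
\begin{gathered}
a'(\xi)y\cdot y\ge l(\delta+|\xi|^2)^{\frac{p-2}2}|y|^2,\\
|a'(\xi)|\le L(\delta+|\xi|^2)^{\frac{p-2}2},\qquad |a(\xi)|\le L(\delta+|\xi|^2)^{\frac{p-1}2}
\end{gathered}
\end{equation}
for almost every $\xi$ and all $y\in\real^m$. We do not assume that $a'$ is symmetric. A weak solution is a function $u\in W^{1,p}_{\Ho,\loc}(\Omega)$ with $\int a(\he u)\cdot\he\phi\,dx=0$ for all $\phi\in C_0^\infty(\Omega)$.

Throughout, $c$, $C$ and $\alpha$ are positive constants depending only on $\G,p,l,L$ unless stated otherwise, and $A\simeq B$ means $cB\le A\le CB$.

\begin{theorem}\label{thm:lip}
Let $p>1$ and let $u$ be a weak solution of \eqref{pde}. Then $\nabla u\in L^\infty_{\loc}(\Omega)$, and for every ball $B_r\subset\subset\Omega$,
\begin{equation}\label{lip}
\sup_{B_{r/2}}\big(|\he u|+\min\{r,1\}\,|\nabla u|\big)\le C\Big(\fint_{B_r}(\delta+|\he u|^2)^{\frac p2}\,dx\Big)^{\frac1p}.
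\end{equation}
\end{theorem}

\begin{theorem}\label{thm:holder}
Let $p\ge2$ and let $u$ be a weak solution of \eqref{pde}. Then $\he u\in C^\alpha_{\loc}(\Omega)$. More precisely, for concentric balls $B_{2\rho}\subset B_r\subset\subset\Omega$ with $2\rho\le r\le r_0$,
\begin{equation}\label{holder}
\max_{k\le m}\,\osc_{B_\rho}X_ku\le C\Big(\frac\rho r\Big)^\alpha\Big(\fint_{B_r}(\delta+|\he u|^2)^{\frac p2}\,dx\Big)^{\frac1p}.
\end{equation}
\end{theorem}

\section{The proof of Theorem \ref{thm:lip}}\label{sec:lip}

We may assume $r\le r_0$. For larger $r$, apply the estimate to the balls of radius $r_0/2$ centered in $B_{r/2}$, whose measure is at least $c|\G|$. Left translations preserve the equation, so from now on all balls are centered at the identity $e$. Repeated indices are summed from $1$ to $N$.

For $0<\eps<1$ set
$$D_i=X_i\quad(i\le m),\qquad D_i=\eps X_i\quad(i>m),\qquad D=(D_1,\dots,D_N).$$
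The first two lemmas approximate $u$ by smooth solutions of elliptic equations.

\begin{lemma}\label{lem:extension}
There are smooth maps $b=b^\eps\colon\real^N\to\real^N$ such that, with $w=\delta+\eps^2+|z|^2$,
\begin{equation}\label{structureb}
b'(z)y\cdot y\ge cw^{\frac{p-2}2}|y|^2,\qquad |b'(z)|\le Cw^{\frac{p-2}2},\qquad |b(z)|\le Cw^{\frac{p-1}2},
\end{equation}
and $b^\eps(z)\to(a(\xi),0)$ as $\eps\to0$ and $z\to(\xi,0)\in\real^m\times\real^{N-m}$.
\end{lemma}

\begin{proof}
The Jacobian of $z\mapsto w^{\frac{p-2}2}z$ is symmetric, with eigenvalues between $\min\{1,p-1\}\,w^{\frac{p-2}2}$ and $p\,w^{\frac{p-2}2}$. By the same computation in $\real^m$, the map $\hat a(\xi)=a(\xi)-\frac lp(\delta+|\xi|^2)^{\frac{p-2}2}\xi$ satisfies $\hat a'y\cdot y\ge0$. It also satisfies the upper bounds in \eqref{structure}, with $C$ in place of $L$.

Let $\varrho$ be a standard mollifier on the unit ball of $\real^m$, and let $\nu\in(0,1)$. For $z=(\xi,t)$ put $\sigma=\nu(\eps^2+|t|^2)^{1/2}$ and
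$$H(z)=\int\hat a(\xi+\sigma y)\varrho(y)\,dy,\qquad b(z)=(H(z),0)+\frac lp\,w^{\frac{p-2}2}z .$$
Then $b$ is smooth, has the stated limit, and $|b|\le Cw^{\frac{p-1}2}$. Moreover,
$$\int|\hat a'(\xi+\sigma y)|\varrho(y)\,dy\le C(\delta+|\xi|^2+\sigma^2)^{\frac{p-2}2}\le C\nu^{-(2-p)_+}w^{\frac{p-2}2}.$$
For $p<2$ the first inequality holds pointwise in $y$ if $\delta+|\xi|^2\ge4\sigma^2$, and otherwise follows from the local integrability of $|y|^{p-2}$. Thus $\partial_\xi H$ is nonnegative as a quadratic form, $|\partial_\xi H|\le C\nu^{-(2-p)_+}w^{\frac{p-2}2}$, and, since $|\partial_t\sigma|\le\nu$,
$$|\partial_tH|\le C\nu^{\min\{1,p-1\}}w^{\frac{p-2}2}.$$
Fixing $\nu$ small gives \eqref{structureb}.
\end{proof}

\begin{lemma}\label{lem:approx}
There are solutions $\ue\in C^\infty(B_r)$ of
\begin{equation}\label{pdeeps}
D_i\big(b_i(D\ue)\big)=0
\end{equation}
such that $D\ue\to(\he u,0)$ in $L^p(B_r)$ as $\eps\to0$.
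\end{lemma}

\begin{proof}
Mollifications of the form $\int u(gx)\varphi(g)\,dg$ commute with the $X_i$. Letting them converge slowly enough, we get functions $\psi_\eps$, smooth near $\overline{B_r}$, with $D\psi_\eps\to(\he u,0)$ in $L^p(B_r)$. By Lemma \ref{lem:extension} and Vitali's theorem, $b(D\psi_\eps)\to(a(\he u),0)$ in $L^{p/(p-1)}(B_r)$.

The Minty--Browder theorem gives a weak solution $\ue=\psi_\eps+\phi$ of \eqref{pdeeps} with $\phi$ in the Riemannian space $W^{1,p}_0(B_r)$. In coordinates, \eqref{pdeeps} is a nondegenerate elliptic equation in divergence form with smooth coefficients and $p$-growth. Weak solutions of such equations are smooth \cite[Chapter 4]{LU68}, and we use this only qualitatively.

Test \eqref{pdeeps} and \eqref{pde} with $\phi$. By \eqref{structureb}, with $w_0=\delta+\eps^2+|D\psi_\eps|^2$,
\begin{align*}
c\int_{B_r}(w_0^{1/2}+|D\phi|)^{p-2}|D\phi|^2\,dx&\le\int_{B_r}\big(b(D\ue)-b(D\psi_\eps)\big)\cdot D\phi\,dx\\
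&=\int_{B_r}\big((a(\he u),0)-b(D\psi_\eps)\big)\cdot D\phi\,dx .
\end{align*}
The right side is $o(1)\|D\phi\|_p$. The integral on the left is at least $\|D\phi\|_p^p$ if $p\ge2$. If $p<2$, it is at least $\|D\phi\|_p^2\big(\|w_0^{1/2}\|_p+\|D\phi\|_p\big)^{p-2}$ by H\"older's inequality. In both cases $\|D\phi\|_p\to0$.
\end{proof}

Next we fix cut-off functions. For each $\rho\le r_0$ choose $\zeta_\rho\in C_0^\infty(B_\rho)$ with $0\le\zeta_\rho\le1$, $\zeta_\rho=1$ on $B_{\rho/2}$ and $|\he\zeta_\rho|\le4/\rho$, by mollifying a function of $d(e,\cdot)$ as above. Call $\rho$ \emph{admissible} if $\eps\le\rho$ and $|D\zeta_\rho|\le5/\rho$. Any given $\rho$ is admissible for all small $\eps$, and we assume that $r$ is admissible. For admissible $\rho$ and $j\ge0$ let
\begin{equation}\label{cutoffs}
U_j=B_\rho\cap\{\zeta_\rho\ge1-2^{-j}\},\qquad \eta_j=\min\big\{1,\big(2-2^{j+1}(1-\zeta_\rho)\big)_+\big\}.
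\end{equation}
Then $\eta_j=0$ off $U_j$, $\eta_j=1$ on $U_{j+1}\supset B_{\rho/2}$, and $|D\eta_j|\le C2^j/\rho$.

We will write
$$z=D\ue,\qquad w=\delta+\eps^2+|z|^2,\qquad\lambda=w^{\frac{p-2}2},\qquad b_i=b_i(z),\qquad b_{ij}=\frac{\partial b_i}{\partial z_j}(z),$$
and $\LL\phi=D_i(b_{ij}D_j\phi)$ for the linearized operator.

Let $Y_k$ be the right-invariant vector field that agrees with $X_k$ at $e$. It commutes with every $D_i$, so applying it to \eqref{pdeeps} gives
\begin{equation}\label{linear}
\LL(Y_k\ue)=0 .
\end{equation}
At a point $x$, the field $Y_k$ coincides with the left-invariant field $\Ad(x^{-1})X_k$. The map $\Ad(x^{-1})$ is orthogonal, depends smoothly on $x$, and is the identity at $e$. Hence
\begin{equation}\label{compare}
\sum_k(Y_k\phi)^2=|\nabla\phi|^2,\qquad |Y_k\phi-X_k\phi|\le C\rho|\nabla\phi|\quad\text{in }B_\rho .
\end{equation}
Put $\tn=(Y_1,\dots,Y_m,rY_{m+1},\dots,rY_N)$. Since $\eps\le r\le1$, in $B_r$ we have $r|\nabla\phi|\le|\tn\phi|$ and $|\tn\phi-D\phi|\le Cr|\nabla\phi|$. Therefore $|\tn\phi|\simeq|D\phi|+r|\nabla\phi|$. Define
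$$f=\tn\ue,\qquad v=(\delta+\eps^2+|f|^2)^{1/2},\qquad S=|Df|=|\tn z|,\qquad\tau=\frac{w}{v^2}.$$
Then, in $B_r$,
\begin{equation}\label{basic}
v\simeq w^{1/2}+r|\nabla\ue|,\qquad S\simeq|Dz|+r|\nabla z|,\qquad|Dv|\le S,\qquad 0<\tau\le C .
\end{equation}
By \eqref{steptwo} we have $|\nabla\ue|\le C(|z|+|Dz|)$, and so
\begin{equation}\label{vbound}
v^2\le C(w+r^2|Dz|^2).
\end{equation}

In the next two lemmas, $\beta\ge0$ and $\eta\ge0$ is a Lipschitz function with compact support in $B_r$.

\begin{lemma}\label{lem:cacc}
We have
$$\int\eta^2\lambda v^\beta S^2\,dx\le C\int|D\eta|^2\lambda v^{\beta+2}\,dx .$$
\end{lemma}

\begin{proof}
By \eqref{linear}, $\LL f_k=0$. Test this with $\eta^2v^\beta f_k$, sum over $k$, and use $f_kD_jf_k=vD_jv$:
$$\int\eta^2v^\beta b_{ij}\big(D_jf_kD_if_k+\beta D_jvD_iv\big)\,dx=-2\int\eta v^{\beta+1}b_{ij}D_jvD_i\eta\,dx .$$
The left side is at least $c\int\eta^2\lambda v^\beta S^2\,dx$. The right side is at most $C\int\eta|D\eta|\lambda v^{\beta+1}S\,dx$. Apply the Cauchy--Schwarz inequality.
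\end{proof}

Together with the Sobolev inequality, Lemma \ref{lem:cacc} raises the exponent of $v$ at the cost of a positive power of $\tau$. The following estimate compensates for that loss.

\begin{lemma}\label{lem:gain}
There is $\gamma\in(0,\frac12]$, depending only on $\G,p,l,L$, such that
$$\int\eta^2\tau^{-\gamma}\lambda v^{\beta+2}\,dx\le C(\beta+1)\int(\eta^2+r^2|D\eta|^2)\lambda v^{\beta+2}\,dx .$$
\end{lemma}

\begin{proof}
Let $Z_{ki}=[D_k,D_i]$. These fields are left-invariant, with length bounded independently of $\eps$. We have $Z_{ki}\ue=D_kz_i-D_iz_k$ and, by \eqref{pdeeps}, $D_iD_kb_i=-Z_{ki}b_i$. The product rule gives
\begin{align*}
D_i(z_kD_kb_i)&=D_kb_i\,D_iz_k-z_kZ_{ki}b_i,\\
D_k(b_iZ_{ki}\ue)&=D_kb_i\,(D_kz_i-D_iz_k)+b_iD_kZ_{ki}\ue .
\end{align*}
Adding these, and setting $F_i=z_kD_kb_i+b_kZ_{ik}\ue$, we obtain
\begin{equation}\label{identity}
D_kb_i\,D_kz_i=D_iF_i+z_kZ_{ki}b_i-b_iD_kZ_{ki}\ue .
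\end{equation}
The left side equals $b_{ij}D_kz_jD_kz_i\ge c\lambda|Dz|^2$, and $|F|\le C\lambda w^{1/2}|Dz|$. Since $D_kZ_{ki}\ue=Z_{ki}z_k+[D_k,Z_{ki}]\ue$, the last two terms are bounded by $C\lambda w^{1/2}(|\nabla z|+|\nabla\ue|)$. So, by \eqref{basic}, every compactly supported Lipschitz function $\phi\ge0$ satisfies
\begin{equation}\label{tested}
\int\phi\lambda|Dz|^2\,dx\le C_0\int\lambda w^{1/2}\Big(|D\phi|\,|Dz|+\phi\,\frac{S+v}r\Big)dx,
\end{equation}
where $C_0\ge1$ depends only on $\G,p,l,L$.

Take $\gamma=1/(4C_0)$ and $\phi=\eta^2\tau^{-\gamma}v^\beta=\eta^2w^{-\gamma}v^{\beta+2\gamma}$. Because $|Dw|\le2w^{1/2}|Dz|$ and $\tau^{\frac12-\gamma}\le C$,
\begin{align*}
w^{1/2}|D\phi|&\le2\gamma\phi|Dz|+Cv^\beta\big((\beta+1)\eta^2S+\eta|D\eta|v\big),\\
w^{1/2}\phi&\le C\eta^2v^{\beta+1}.
\end{align*}
The term $2\gamma\phi|Dz|$ is absorbed by the left side of \eqref{tested}. For the others we use $|Dz|\le CS$, $r\le1$, Young's inequality and Lemma \ref{lem:cacc}:
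\begin{align*}
\int\phi\lambda|Dz|^2\,dx&\le C\int\lambda v^\beta\Big((\beta+1)\eta^2S^2+\big(|D\eta|^2+r^{-2}\eta^2\big)v^2\Big)dx\\
&\le C(\beta+1)\int\big(|D\eta|^2+r^{-2}\eta^2\big)\lambda v^{\beta+2}\,dx .
\end{align*}
Finally, \eqref{vbound} gives $\phi v^2\le C\eta^2v^{\beta+2}+Cr^2\phi|Dz|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $q=p+\beta$ and $d\mu=\tau^{\frac{p-2}2}\,dx/|B_r|$, so that $\lambda v^{\beta+2}\,dx/|B_r|=v^q\,d\mu$. Put
$$E=q^2\int(\eta^2+r^2|D\eta|^2)\,v^q\,d\mu .$$
By \eqref{basic}, the function $\Phi=\eta w^{p/4}v^{\beta/2}$ satisfies
$$|D\Phi|^2\le C\lambda v^\beta\big(|D\eta|^2v^2+q^2\eta^2S^2\big).$$
The Sobolev inequality \eqref{sobolev} and Lemma \ref{lem:cacc} give the first estimate below, and Lemma \ref{lem:gain} gives the second:
$$\fint_{B_r}(\eta^2v^q)^\kappa\,\tau^{\frac{\kappa p}2}\,dx\le(CE)^\kappa,\qquad\fint_{B_r}\eta^2v^q\,\tau^{\frac{p-2}2-\gamma}\,dx\le CE .$$
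The exponent $\frac{p-2}2$ lies strictly between these two exponents of $\tau$. So there is $\vartheta\in(0,1)$ with
$$\frac{p-2}2=\vartheta\,\frac{\kappa p}2+(1-\vartheta)\Big(\frac{p-2}2-\gamma\Big).$$
With $\chi=\vartheta\kappa+1-\vartheta>1$, H\"older's inequality yields
\begin{equation}\label{moser}
\int(\eta^2v^q)^\chi\,d\mu\le(CE)^\chi .
\end{equation}

We now iterate. Take $U_j$ and $\eta_j$ from \eqref{cutoffs} with $\rho=r$. For $j\ge1$ let $q_j=p\chi^{j-1}$ and $I_j=\int_{U_j}v^{q_j}\,d\mu$. Then \eqref{moser} gives $I_{j+1}\le(C^jI_j)^\chi$. As $\sum j\chi^{-j}<\infty$, we get $I_{j+1}^{1/\chi^j}\le CI_1$ for all $j$. The density of $\mu$ is positive and continuous, so letting $j\to\infty$ gives
$$\sup_{B_{r/2}}v^p\le CI_1=\frac C{|B_r|}\int_{U_1}\lambda v^2\,dx .$$

To bound the last integral, write $\zeta=\zeta_r$. Use Lemma \ref{lem:gain} with $\beta=0$ and $\eta=\zeta^{1+1/\gamma}$, after H\"older's inequality:
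\begin{align*}
\int\zeta^{2/\gamma}\lambda v^2\,dx&\le\Big(\int\zeta^{2+2/\gamma}\tau^{-\gamma}\lambda v^2\,dx\Big)^{\frac1{1+\gamma}}\Big(\int_{B_r}\tau\lambda v^2\,dx\Big)^{\frac\gamma{1+\gamma}}\\
&\le C\Big(\int\zeta^{2/\gamma}\lambda v^2\,dx\Big)^{\frac1{1+\gamma}}\Big(\int_{B_r}w^{\frac p2}\,dx\Big)^{\frac\gamma{1+\gamma}} .
\end{align*}
Thus $\int\zeta^{2/\gamma}\lambda v^2\,dx\le C\int_{B_r}w^{p/2}\,dx$. Since $\zeta\ge\frac12$ on $U_1$, we conclude that
\begin{equation}\label{lipeps}
\sup_{B_{r/2}}\big(|D\ue|+r|\nabla\ue|\big)\le C\sup_{B_{r/2}}v\le CM_\eps,\qquad M_\eps=\Big(\fint_{B_r}w^{\frac p2}\,dx\Big)^{\frac1p}.
\end{equation}
By Lemma \ref{lem:approx}, $M_\eps\to\big(\fint_{B_r}(\delta+|\he u|^2)^{p/2}\,dx\big)^{1/p}$ and $\he\ue\to\he u$ in $L^p(B_r)$. By \eqref{steptwo}, it follows that $\nabla\ue\to\nabla u$ in the sense of distributions. Hence \eqref{lipeps} implies \eqref{lip}.
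\end{proof}

\section{The proof of Theorem \ref{thm:holder}}\label{sec:holder}

We keep the notation of Section \ref{sec:lip}. In the two lemmas below, $\rho\le r/2$ and both $\rho$ and $\rho/2$ are admissible. The first lemma is linear. It gives oscillation decay when the weight $\lambda$ is comparable to its supremum near one end of the range of the solution.

\begin{lemma}\label{lem:linear}
Let $g$ be a smooth solution of $\LL g=0$ in $B_\rho$ with $0\le g\le8$. Put $\Lambda=\sup_{B_\rho}\lambda$, and suppose that $\lambda\ge\Lambda/K$ on $\{g\le1\}$. Then either $g\le1$ in $B_{\rho/4}$ or $g\ge s$ in $B_{\rho/4}$, where $s\in(0,1)$ depends only on $\G,p,l,L,K$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $K$. Write $B=B_{\rho/2}$. We claim that there is $\theta>0$ with the following property:

\smallskip
\noindent$(*)$ \emph{If $h$ is smooth, $\LL h=0$ and $h\le15$ in $B$, if $\{0<h<1\}\subset\{g\le1\}$, and if $|B\cap\{h>0\}|\le\theta|B|$, then $h\le1$ in $B_{\rho/4}$.}
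\smallskip

Take $U_j$ and $\eta_j$ from \eqref{cutoffs} for the radius $\rho/2$, and let
$$k_j=1-2^{-j},\qquad A_j=U_j\cap\{h>k_j\},\qquad h_j=\min\{(h-k_j)_+,2^{-j-1}\}.$$
Testing $\LL h=0$ with $\eta_j^2(h-k_j)_+$ gives
$$\int\eta_j^2\lambda|D(h-k_j)_+|^2\,dx\le C\int\lambda(h-k_j)_+^2|D\eta_j|^2\,dx\le C\Lambda4^j\rho^{-2}|A_j| .$$
Now $Dh_j=0$ almost everywhere outside $\{0<h<1\}$, and $\lambda\ge\Lambda/K$ on that set. Hence $\int|D(\eta_jh_j)|^2\,dx\le C4^j\rho^{-2}|A_j|$. Also $\eta_jh_j=2^{-j-1}$ on $A_{j+1}$. By \eqref{sobolev}, the numbers $y_j=|A_j|/|B|$ satisfy
$$y_{j+1}\le(C16^jy_j)^\kappa .$$
If $y_0\le\theta$ and $\theta$ is small, induction gives $y_j\le\theta\,16^{-j\kappa/(\kappa-1)}\to0$. The open set $B_{\rho/4}\cap\{h>1\}$ lies in every $A_j$, so it is empty. This proves $(*)$.

If $|B\cap\{g>\frac12\}|\le\theta|B|$, then $(*)$ with $h=2g-1$ gives $g\le1$ in $B_{\rho/4}$.

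Suppose instead that $|B\cap\{g>\frac12\}|>\theta|B|$. For $0<t<\frac14$ let
$$V=\Big(\log\frac{\frac12+t}{g+t}\Big)_+ .$$
Testing $\LL g=0$ with $\zeta_\rho^2\big((g+t)^{-1}-(\frac12+t)^{-1}\big)_+$ gives
$$\int\zeta_\rho^2\lambda|DV|^2\,dx\le C\int\lambda\zeta_\rho|D\zeta_\rho|\,|DV|\,dx .$$
As $\lambda\ge\Lambda/K$ where $V>0$, it follows that $\int_B|\he V|^2\,dx\le C\rho^{-2}|B_\rho|$. Since $V$ vanishes on a subset of $B$ of measure at least $\theta|B|$, \eqref{poincare} gives $\fint_BV^2\,dx\le C/\theta$, uniformly in $t$. But $V\ge\log\frac1{4t}$ on $\{g<t\}$. We can therefore fix $t$, depending only on $\G,p,l,L,K$, so that $|B\cap\{g<t\}|\le\theta|B|$. Then $(*)$ with $h=2-2g/t$ gives $g\ge t/2$ in $B_{\rho/4}$.
\end{proof}

Recall that $f_k=Y_k\ue$ for $k\le m$, and put
$$\omega(\rho)=\max_{k\le m}\,\osc_{B_\rho}f_k .$$
By \eqref{compare}, \eqref{lipeps} and $\eps\le\rho$,
\begin{equation}\label{close}
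|z-(f_1,\dots,f_m,0,\dots,0)|\le C_1M_\eps\,\frac\rho r\quad\text{in }B_\rho .
\end{equation}
This is where the bound on the vertical derivatives is used.

\begin{lemma}\label{lem:decay}
Let $p\ge2$. There is $\sigma\in(\frac12,1)$, depending only on $\G,p,l,L$, such that
$$\omega(\rho/4)\le\sigma\,\omega(\rho)+16C_1M_\eps\,\frac\rho r .$$
\end{lemma}

\begin{proof}
Write $\omega=\omega(\rho)$. We may assume $\omega>16C_1M_\eps\rho/r$, so that the right side of \eqref{close} is less than $\omega/16$. It suffices to show that $\osc_{B_{\rho/4}}f_k\le\sigma\omega$ for each $k\le m$ with $\osc_{B_\rho}f_k>\omega/2$.

For such $k$, one of the functions $\pm f_k$ has supremum at least $\omega/4$ on $B_\rho$. Call it $\varphi$, and set
$$g=\frac8\omega\Big(\sup_{B_\rho}\varphi-\varphi\Big).$$
Then $0\le g\le8$, and $\LL g=0$ by \eqref{linear}. If $g(x)\le1$, then $\varphi(x)\ge\omega/8$, so $|z(x)|\ge\omega/16$ by \eqref{close}. Using \eqref{close} again, for every $y\in B_\rho$,
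$$|z(y)|\le|z(x)|+(\sqrt m+1)\,\omega\le C|z(x)| .$$
Since $p\ge2$, this gives $\lambda(y)\le C\lambda(x)$. Lemma \ref{lem:linear} applies and shows that $\osc_{B_{\rho/4}}g\le8-s$. So we may take $\sigma=1-s/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Let $\rho_n=4^{-n}r/2$ and fix $n$. For small $\eps$, all the radii $2^{-j}r$ with $0\le j\le2n+1$ are admissible. By \eqref{lipeps}, $\omega(\rho_0)\le CM_\eps$. Applying Lemma \ref{lem:decay} $n$ times gives
$$\omega(\rho_n)\le CM_\eps\Big(\sigma^n+\sum_{j=0}^{n-1}\sigma^{n-1-j}4^{-j}\Big)\le C\sigma^nM_\eps .$$
By \eqref{close}, also $\osc_{B_{\rho_n}}X_k\ue\le C\sigma^nM_\eps$ for $k\le m$. Let $\eps\to0$ along a sequence for which $\he\ue\to\he u$ almost everywhere. We obtain \eqref{holder} for $\rho=\rho_n$, with $\alpha=\log_4(1/\sigma)$, and hence for all $\rho\le r/2$. The center of the balls was arbitrary, so $\he u$ has a representative that is locally $\alpha$-H\"older continuous with respect to $d$.
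\end{proof}

\section{The case of a general compact, connected, semi-simple Lie group}\label{sec:general}

Let $\G$ be a compact, connected, semi-simple Lie group, with an $\Ad$-invariant inner product on its Lie algebra $\Lie$. Let $\T$ be the Lie algebra of a maximal torus, let $\Ho=\T^\perp$, and let $X_1,\dots,X_m$ be an orthonormal basis of $\Ho$. Consider equation \eqref{pde} under the conditions \eqref{structure}. Constants may depend on $\G$ together with these choices.

\begin{theorem}\label{thm:general}
Let $u\in W^{1,p}_{\Ho,\loc}(\Omega)$ be a weak solution of \eqref{pde} in a domain $\Omega\subset\G$. If $p>1$, then \eqref{lip} holds on every ball $B_r\subset\subset\Omega$. If $p\ge2$, then $\he u\in C^\alpha_{\loc}(\Omega)$ and \eqref{holder} holds.
\end{theorem}

\begin{proof}
Sections \ref{sec:lip} and \ref{sec:holder} used only the compactness of $\G$, the invariance of the inner product, and \eqref{steptwo}--\eqref{sobolev}. Inequalities \eqref{poincare} and \eqref{sobolev} hold for all bracket generating vector fields, so it remains to check \eqref{steptwo}.

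For $T,T'\in\T$ and $X\in\Ho$ we have $\langle[T,X],T'\rangle=-\langle X,[T,T']\rangle=0$. Thus $[\T,\Ho]\subset\Ho$. By semi-simplicity,
$$\Lie=[\Lie,\Lie]=[\T,\Ho]+[\Ho,\Ho]\subset\Ho+[\Ho,\Ho].\qedhere$$
\end{proof}

\begin{remark}
For $r\le r_0$, compactness and the invariance of the inner product served only to give a bi-invariant Haar measure and the equality in \eqref{compare}. That equality can be replaced by comparability, which holds near $e$ in any Lie group. So the proofs also apply, on small balls, to every connected unimodular Lie group with a left-invariant distribution satisfying \eqref{steptwo}. In particular, $p$-harmonic functions in the Heisenberg group have a locally bounded vertical derivative for all $p>1$.
\end{remark}

\end{document}
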